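\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title[Talagrand's inequality for fractional SDEs with non-convex drift]{Talagrand's inequality on path space for SDEs with additive fractional noise and non-convex drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

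\begin{document}

\begin{abstract}
We study long-time concentration of measure for stochastic differential equations driven by an additive fractional Brownian motion with Hurst index $H\in(0,1)$. The known bounds require a drift which contracts at every scale. We only assume that the drift is Lipschitz continuous and contracts at large distances, and we prove that the law of the solution on $L^2([0,T])$ satisfies Talagrand's quadratic transport inequality with a constant of the exact order $T^{(2H-1)_+}$. The time marginals satisfy a logarithmic Sobolev inequality uniformly in time, whereas on path space this stronger inequality may fail. The proof applies the Clark-Ocone formula to a functional which evolves along a Hamilton-Jacobi equation. It rests on an $L^2$ estimate for the conditional expectation of the Malliavin derivative.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the long-time concentration properties of the $\R^d$-valued solution $X$ of
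\begin{equation}\label{sde}
dX_t=b(t,X_t)dt+\sigma dB_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$ and $\sigma$ is an invertible matrix. The drift is continuous and such that, for some $L,\lambda>0$, $R\ge0$ and all $t,x,y$,
$$
\begin{cases}
|b(t,x)-b(t,y)|\le L|x-y|,\\
(b(t,x)-b(t,y))\cdot(x-y)\le-\lambda|x-y|^2\quad\mbox{when }|x-y|\ge R.
\end{cases}\leqno(\mathcal H)
$$
When $R=0$, the drift is contractive, like the opposite of the gradient of a uniformly convex potential. When $R>0$, it may have many stable equilibria separated by high barriers, as does $b(x)=-x+a\sin x$ for large $a$. For autonomous drifts with bounded derivative, $(\mathcal H)$ is the condition under which Hairer \cite{Hai} proved that $X$ converges to a unique stationary solution.

A probability measure $\mu$ on a separable Hilbert space satisfies Talagrand's inequality $T_2(A)$ if
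$$
\mathcal W_2^2(\nu,\mu)\le 2A\Ent(\nu|\mu)\quad\mbox{for every probability measure }\nu,
$$
where $\mathcal W_2$ is the quadratic Wasserstein distance and $\Ent(\nu|\mu)$ the relative entropy. This property implies the Poincar\'e inequality and Gaussian concentration for any number of independent copies. The question is how $A$ depends on $T$ when $\mu$ is the law of $(X_t)_{t\le T}$ on $L^2([0,T],\R^d)$.

For contractive drifts and $H=1/2$, Djellout, Guillin and Wu \cite{DGW} proved that $A$ is bounded, and Gourcy and Wu \cite{GouWu} studied the logarithmic Sobolev inequality. Saussereau \cite{Sau} obtained long-time transport inequalities for contractive drifts and $H>1/2$. For all $H$, Varvenne \cite{Var} proved the weaker inequality $T_1$ for the $L^1$ distance, with a constant of order $T^{2H\vee1}$. She also assumes that $R=0$, and remarks that a more general framework seems elusive. The inequalities of Riedel \cite{Rie} need no contraction but carry no long-time information. When $R>0$ and $H=1/2$, the reflection coupling studied by Eberle \cite{Ebe} gives $L^1$ estimates, which Majka \cite{Maj} combined with Malliavin calculus to derive inequalities of type $T_1$. When $R>0$ and $H\ne1/2$, this coupling is not available. The analysis of the conditioned dynamics by Li and Sieber \cite{LiSie} covers drifts whose repulsive part is small enough; see also Pag\`es and Panloup \cite{PagPan}.

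We remove the contractivity assumption, with no smallness condition and for every $H$. Our main result is that, under $(\mathcal H)$,
\begin{equation}\label{intro}
\mbox{the law of }(X_t)_{t\le T}\mbox{ on }L^2([0,T],\R^d)\mbox{ satisfies }T_2\big(CT^{(2H-1)_+}\big)\mbox{ for all }T\ge1.
\end{equation}
The order in $T$ is optimal for each drift. The concentration bounds of \cite{Var} follow, now for non-convex drifts. We are not aware of \eqref{intro} under $(\mathcal H)$ even for $H=1/2$. We also prove that the law of $X_t$ satisfies a logarithmic Sobolev inequality with a constant independent of $t$. For $H=1/2$, Monmarch\'e, Ren and Wang \cite{MRW} obtained such a bound at high temperature or by perturbation of a reference measure. Multiplicative noise and drifts with superlinear growth are not treated here.

Our starting point is the strategy by which Jourdain and Kebaier \cite{JouKeb}, following Houdr\'e and Privault \cite{HouPri}, derived concentration bounds for multilevel Monte Carlo estimators. One represents a functional $F$ by the Clark-Ocone formula, compares it with an exponential martingale, and uses the additive structure of the noise to control the Malliavin derivative $\D F$. In our setting, this derivative may grow exponentially with $T$. We therefore estimate the conditional expectation $\E[\D_rF|\F_r]$ itself, and show that it obeys the bound one would expect for a contractive drift. The bound involves only second moments of the gradient of $F$. This lets us run the exponential martingale argument while $F$ evolves along a Hamilton-Jacobi equation, in the spirit of Bobkov, Gentil and Ledoux \cite{BGL}, and reach $T_2$.

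In Section \ref{sec:results}, we state the results and derive their consequences. In Section \ref{sec:frozen}, we extract from the fractional noise a sequence of independent Gaussian vectors, freeze the remainder, and estimate the sensitivity of the resulting Markov chain. This is the core of the paper. In Section \ref{sec:mall}, we deduce the bound on $\E[\D_rF|\F_r]$. The transport inequality and the logarithmic Sobolev inequality are proved in Sections \ref{sec:T2} and \ref{sec:LSI} respectively.

\subsection*{Notations}
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $\|M\|$ the operator norm of a matrix and $M^\top$ its transpose.
\item $C$ and $c$ are positive constants which may change from line to line. They depend only on $(d,H,\sigma,L,\lambda,R)$, and in particular not on $x_0$ or $T$.
\item $\|\cdot\|_p$ is the norm of $L^p(\PP)$, and $\Ent(G)=\E[G\ln G]-\E[G]\ln\E[G]$ for $G\ge0$.
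\item We use the Mandelbrot-Van Ness representation
$$B_t=\int_\R\big(K(t-r)-K(-r)\big)dW_r,\qquad K(s)=\alpha_Hs^{H-1/2}\1_{\{s>0\}},$$
where $\alpha_H$ is a normalizing constant and $W$ a two-sided Brownian motion. The increments of $W$ before time $r$ generate $\F_r$. We set $\tilde B_t=\int_0^tK(t-r)dW_r$.
\item $\rho_H(t)$ equals $(1+|t|)^{2H-2}$ if $H>1/2$, $(1+|t|)^{-2}$ if $H=1/2$, and $(1+|t|)^{H-3/2}$ if $H<1/2$.
\end{itemize}

\section{Functional inequalities and concentration bounds}\label{sec:results}
\subsection{Transport inequalities}
We shall use the following facts, for which we refer to \cite{BobGot,BGL,GozLeo}. A probability measure $\mu$ on a separable Hilbert space satisfies $T_2(A)$ if and only if, for every bounded Lipschitz function $f$,
\begin{equation}\label{dual}
\int e^{Q_Af}d\mu\le e^{\int fd\mu},\quad\mbox{where }Q_Af(x)=\inf_y\Big\{f(y)+\frac{|x-y|^2}{2A}\Big\}.
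\end{equation}
As $Q_Af$ is bounded and Lipschitz, $T_2(A)$ is stable under weak convergence. It is also stable under products. It implies that $\int e^{s(f-\int fd\mu)}d\mu\le e^{As^2/2}$ for $s\in\R$ and $1$-Lipschitz $f$, and that $\Var_\mu(f)\le A\int|\nabla f|^2d\mu$.

The proof of our main theorem is given in Section \ref{sec:T2}.
\begin{theorem}\label{thm:T2}
Assume $(\mathcal H)$. For all $n\ge1$ and $0<t_1<\dots<t_n$, the law of $(X_{t_1},\dots,X_{t_n})$ on the Euclidean space $\R^{dn}$ satisfies $T_2(A)$ with
$$A=C\max_{1\le i\le n}\sum_{j=1}^n\rho_H(t_i-t_j).$$
\end{theorem}
In particular, the law of $X_t$ satisfies $T_2(C)$ for all $t$. For observations with a fixed step $h>0$, the constant is at most $C_hn^{(2H-1)_+}$, where $C_h$ also depends on $h$.

\begin{corollary}\label{cor:path}
Assume $(\mathcal H)$ and let $A_T$ be the best constant in Talagrand's inequality for the law of $(X_t)_{t\le T}$ on $L^2([0,T],\R^d)$. Then
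$$\forall T\ge1,\qquad cT^{(2H-1)_+}\le A_T\le CT^{(2H-1)_+}.$$
\end{corollary}
\begin{proof}
Take $n\ge T$ and $t_i=iT/n$. Piecewise constant interpolation multiplies distances by $\sqrt{T/n}$. Hence the law of the interpolated process satisfies $T_2$ with constant $C(T/n+2\int_0^T\rho_H)\le CT^{(2H-1)_+}$. The upper bound follows as $n\to\infty$.

For the lower bound, let $e$ be a unit vector and $1\le S\le T$. The functional
$$f(x)=e\cdot\sigma^{-1}\int_{S-1}^S\Big(x_t-\int_0^tb(s,x_s)ds\Big)dt$$
is Lipschitz on $L^2([0,T],\R^d)$ with constant $\|\sigma^{-1}\|(1+L\sqrt S)$. Up to an additive constant, $f(X)=\int_{S-1}^Se\cdot B_tdt$, whose variance is at least $cS^{2H}$. Thus $A_T\ge cS^{2H-1}$, and we choose $S=T$ or $S=1$.
\end{proof}

\subsection{Concentration bounds}
\begin{corollary}\label{cor:conc}
Assume $(\mathcal H)$ and let $X^1,\dots,X^N$ be independent copies of $(X_t)_{t\le T}$, with $T\ge1$. If $F=f(X^1,\dots,X^N)$, where $f$ is $1$-Lipschitz on $L^2([0,T],\R^{dN})$, then
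$$\forall\alpha\ge0,\qquad\PP\left(|F-\E F|\ge\alpha\right)\le2\exp\Big(-\frac{\alpha^2}{CT^{(2H-1)_+}}\Big).$$
\end{corollary}
This follows from Corollary \ref{cor:path}, tensorization and Markov's inequality. A functional which is $1$-Lipschitz on $L^1([0,T])$ is $\sqrt T$-Lipschitz on $L^2([0,T])$. For $N=1$, we thus obtain under $(\mathcal H)$ the bound of order $T^{2H\vee1}$ proved in \cite{Var} for $R=0$. The discrete-time bounds of \cite{Var} extend in the same way.

Consider for instance the occupation measure $\nu_T=\frac1T\int_0^T\delta_{X_t}dt$. Let $g$ be $1$-Lipschitz and let $\pi$ be a probability measure with finite second moment. Both $F=\int gd\nu_T$ and $F=\mathcal W_2(\nu_T,\pi)$ are $T^{-1/2}$-Lipschitz on $L^2([0,T])$, so that
$$\PP\left(|F-\E F|\ge\alpha\right)\le2\exp\big(-c\alpha^2T^{1\wedge(2-2H)}\big).$$

\subsection{Logarithmic Sobolev inequalities}
For a single time, Theorem \ref{thm:T2} can be strengthened. The next result is proved in Section \ref{sec:LSI}.
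\begin{theorem}\label{thm:LSI}
Assume $(\mathcal H)$. For all $t\ge0$ and all bounded $\mathscr C^1$ functions $f:\R^d\to\R$ with bounded gradient,
$$\Ent\big(f^2(X_t)\big)\le C\,\E\big[|\nabla f(X_t)|^2\big].$$
\end{theorem}
\begin{remark}
The bounds in Theorems \ref{thm:T2} and \ref{thm:LSI} are invariant under time translation and pass to weak limits. For an autonomous $\mathscr C^1$ drift, they hold for the stationary solution of \cite{Hai}, and so do the upper bounds in the two corollaries. In particular, the invariant law satisfies a logarithmic Sobolev inequality.
\end{remark}
On path space, Talagrand's inequality cannot be replaced by the logarithmic Sobolev inequality. The following example, proved in the appendix, is related to the one by which Cattiaux and Guillin \cite{CatGui} separated the two properties on the real line.
\begin{prop}\label{prop:noLSI}
Let $d=1$, $H=1/2$, $\sigma=1$ and $b(x)=-x+2\sin x$. Let $A'_T$ be the best constant such that $\Ent(f^2(X))\le2A'_T\E\|\nabla f(X)\|^2_{L^2([0,T])}$ for all bounded $\mathscr C^1$ functions $f$ on $L^2([0,T])$. Then $A'_T\to\infty$ as $T\to\infty$.
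\end{prop}

\section{Decomposition of the noise and sensitivity in a frozen environment}\label{sec:frozen}
From now on, $b$ is smooth in $x$. This is not restrictive: convolution in $x$ preserves $(\mathcal H)$, the corresponding solutions converge locally uniformly, and our inequalities pass to weak limits.

Let $X$ solve an equation with drift $b$ and a continuous additive forcing. We denote by $J_{u,t}$, $u\le t$, the solution of $\partial_tJ_{u,t}=\nabla b(t,X_t)J_{u,t}$, $J_{u,u}=I_d$. We consider
\begin{equation}\label{defF}
F=f(X_{t_1},\dots,X_{t_n}),\qquad\Lambda_u=\sum_{i:t_i>u}J_{u,t_i}^\top\nabla_if,
\end{equation}
where $0<t_1<\dots<t_n$ and $f$ is $\mathscr C^1$ with bounded gradient. Here $\nabla_if$ is the gradient in the $i$-th variable, evaluated at $(X_{t_1},\dots,X_{t_n})$. The vector $\Lambda_u$ is the gradient of $F$ with respect to a displacement of the state just after time $u$.

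Suppose that the forcings of two solutions $X$ and $X'$ differ by $\int_0^\cdot h_sds$. The derivative of $|X-X'|$ is at most $-\lambda|X-X'|+|h|$ whenever $|X-X'|>R$, so that
\begin{equation}\label{diss}
|X_t-X'_t|\le R+e^{-\lambda t}|X_0-X'_0|+\int_0^te^{-\lambda(t-s)}|h_s|ds.
\end{equation}

\subsection{Decomposition of the noise}
Set $\tau_0=8/\lambda$, choose $\delta>0$ such that $\iota:=e^{L\delta}-1\le e^{-L\tau_0}/16$, and let $\tau=\tau_0+\delta$. Define
$$\varphi(t)=\frac{(t-\tau_0)_+-(t-\tau)_+}{\delta},\qquad\psi(t)=\varphi(t)-\frac{t_+-(t-\tau_0)_+}{\tau_0}.$$
The function $\varphi$ rises quickly from $0$ to $1$ on $[\tau_0,\tau]$. The function $\psi$ decreases slowly to $-1$ on $[0,\tau_0]$ and returns quickly to $0$ on $[\tau_0,\tau]$. Given $\eps_0\in(0,1]$, we set
$$\gamma=1-H/3,\qquad\eps_k=\eps_0(k+1)^{-\gamma/2}.$$
We take independent vectors $\zeta_k\sim\mathcal N(0,\eps_0^2I_d)$ and $\xi_k\sim\mathcal N(0,\eps_k^2I_d)$, $k\ge0$, and define
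$$\beta_t=\sum_{k\ge0}\big(\psi(t-k\tau)\zeta_k+\varphi(t-k\tau)\xi_k\big).$$
\begin{lemma}\label{lem:split}
One can choose $\eps_0$, depending only on $(H,\sigma,L,\lambda)$, such that $\sigma\tilde B$ has the law of $Y+\beta$ for some continuous process $Y$ which starts from $0$ and is independent of $(\zeta_k,\xi_k)_{k\ge0}$. For each $k\ge0$, the same holds, with another process $Y$, when $\beta$ is replaced by $\varphi(\cdot-k\tau)\xi_0$.
\end{lemma}
The proof is in the appendix, and $\eps_0$ is fixed from now on. For $H<1/2$, the variance of $B_t$ is $o(t)$, so the net displacements $\xi_k$ cannot have a constant variance. What matters below is that the decay can be taken with $\gamma<1$.

\subsection{The frozen dynamics}
In the rest of this section, $w$ is a deterministic continuous path with $w_0=0$, and $X$ denotes the solution of
\begin{equation}\label{frozen}
X_t=x_0+\int_0^tb(s,X_s)ds+w_t+\beta_t.
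\end{equation}
No constant depends on $w$. Our aim is the following estimate.
\begin{theorem}\label{thm:frozen}
For the solution of \eqref{frozen} and $F$ as in \eqref{defF},
$$|\E\Lambda_0|\le C\sum_{i=1}^ne^{-ct_i}\|\nabla_if\|_2.$$
\end{theorem}
Let $\G_k=\sigma(\zeta_j,\xi_j:j<k)$, $\E_k=\E[\,\cdot\,|\G_k]$ and $\|\cdot\|_{p,k}=\E_k^{1/p}|\cdot|^p$. We set
$$S_k=X_{k\tau},\qquad G_k=\sum_{i:k\tau<t_i\le(k+1)\tau}|\nabla_if|.$$
The sequence $(S_k)$ is a Markov chain, with
$$S_{k+1}=\Psi_k(S_k,\zeta_k,\xi_k),\qquad\Psi_k(x,\zeta,\xi)=\Theta_k\big(\hat\Psi_k(x,\zeta),\zeta+\xi\big).$$
Here $\hat\Psi_k(x,\zeta)$ is the flow over $[k\tau,k\tau+\tau_0]$ with the additional force $-\zeta/\tau_0$, and $\Theta_k(y,v)$ is the flow over $[k\tau+\tau_0,(k+1)\tau]$ with the additional force $v/\delta$. By Gronwall's lemma, the values of $X$ on $[k\tau,(k+1)\tau]$ are $\mathscr C^1$ functions of $(S_k,\zeta_k,\xi_k)$ with derivatives bounded by $C$.

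\begin{lemma}\label{lem:block}
For all $k$ and all values of the arguments,
\begin{gather}
\big|\Psi_k(x,\zeta,\xi)-\Psi_k(x',\zeta',\xi')-(\zeta+\xi-\zeta'-\xi')\big|\le2R+\tfrac14\big(|x-x'|+|\zeta-\zeta'|+|\xi-\xi'|\big),\label{P1}\\
\|\partial_\xi\Psi_k-I_d\|\le\tfrac1{16},\qquad\|\partial_x\Psi_k-\partial_\xi\Psi_k\,\partial_x\hat\Psi_k\|\le\tfrac18.\label{P2}
\end{gather}
\end{lemma}
\begin{proof}
The matrix $\partial_y\Theta_k$ is a Jacobian $J$ over a time $\delta$, and $\partial_v\Theta_k$ is an average of Jacobians over shorter times. Both are therefore within $\iota\le1/16$ of $I_d$. This gives the first bound in \eqref{P2}. The matrix in the second bound equals $(\partial_y\Theta_k-\partial_v\Theta_k)\partial_x\hat\Psi_k$, whose norm is at most $2\iota e^{L\tau_0}\le1/8$. Next, \eqref{diss} and $\lambda\tau_0=8$ yield
$$|\hat\Psi_k(x,\zeta)-\hat\Psi_k(x',\zeta')|\le R+\tfrac18\big(|x-x'|+|\zeta-\zeta'|\big).$$
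Since $\Theta_k(y,v)-y-v$ is $\iota$-Lipschitz in each variable, \eqref{P1} follows.
\end{proof}

The next lemma only uses the variables $\zeta_k$. Its proof, given in the appendix, combines Brouwer's theorem with the argument of Hairer and Mattingly \cite{HaiMat} for Harris' theorem.
\begin{lemma}\label{lem:mix}
Let $P_k$ be the transition operator from $S_k$ to $S_{k+1}$. For $k,m\ge0$ and any Borel function $h$ with $|h|\le1$, the function $\bar h=P_k\cdots P_{k+m-1}h$ satisfies
$$|\bar h(x)-\bar h(x')|\le Ce^{-cm}(1+|x-x'|).$$
\end{lemma}

This is not enough for Theorem \ref{thm:frozen}, for two reasons: $F$ depends on the whole trajectory, and only second moments of its gradient are allowed. We shall therefore move the trajectory inside a time window while keeping its endpoint fixed, the variables $\xi_k$ providing the compensation.
\begin{lemma}\label{lem:cov}
Let $k\ge0$ and $\ell\ge1$. Let $Z\in L^4$ be $\G_{k+1}$-measurable with $\E_kZ=0$. Then
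$$|\E_k[FZ]|\le\|Z\|_{4,k}\bigg(Ce^{-c\ell}\|\E_{k+\ell}F-\E_kF\|_{2,k}+e^{C\ell^2/\eps_{k+\ell}^2}\sum_{j=k}^{k+\ell-1}\|G_j\|_{2,k}\bigg).$$
\end{lemma}
\begin{proof}
We work conditionally on $\G_k$ and omit this conditioning from the notation. Let $\Phi=\E_{k+\ell}F$, $z=S_{k+\ell}$ and $\xi_*=\xi_{k+\ell-1}$. Let $N$ be the vector formed by the variables $\zeta_j,\xi_j$, $k\le j<k+\ell$, other than $\xi_*$.

\medskip\noindent$\bullet$ {\bf Change of variables.}
By \eqref{P2}, for fixed $N$, the map $\xi_*\mapsto z$ is the identity plus a $\frac1{16}$-Lipschitz map. It is thus a $\mathscr C^1$ diffeomorphism of $\R^d$, and we may use $(N,z)$ as coordinates. The conditional density of $z$ given $N$ is
$$p(N,z)=\frac{(2\pi\eps_{k+\ell-1}^2)^{-d/2}}{|\det\partial_{\xi_*}z|}\exp\Big(-\frac{|\xi_*(N,z)|^2}{2\eps_{k+\ell-1}^2}\Big),$$
where the determinant lies between $(15/16)^d$ and $(17/16)^d$.

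Let $N$ vary while $z$ is fixed. The trajectory after time $(k+\ell)\tau$ does not change. The variable $\xi_*(N,z)$ and the trajectory on $[k\tau,(k+\ell)\tau]$ have derivatives bounded by $e^{C\ell}$. Hence, in the coordinates $(N,z)$,
\begin{equation}\label{gradN}
|\nabla_N\Phi|\le e^{C\ell}\sum_{j=k}^{k+\ell-1}\E_{k+\ell}G_j.
\end{equation}

\noindent$\bullet$ {\bf Poincar\'e inequality at fixed endpoint.}
Let $\mathcal Q$ be the convex set of the values of $N$ for which each $\zeta_j$ and $\xi_j$ has norm at most $\ell$. Let $z_0$ be the value of $z$ for $N=0$ and $\xi_*=0$. Iterating \eqref{P1}, we see that $|z-z_0|\le C_1\ell$ whenever $N\in\mathcal Q$ and $|\xi_*|\le\ell$, with $C_1=3R+4$. The event
$$E=\{N\in\mathcal Q,\ |z-z_0|\le C_1\ell\}$$
therefore satisfies $\PP(E^c)\le Ce^{-\ell}$. On $E$, the point $z$ is within $2C_1\ell$ of the value obtained with the same $N$ and $\xi_*=0$, so that $|\xi_*|\le3C_1\ell$. It follows that
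$$\sup_Ep\big/\inf_Ep\le\exp\big(C\ell^2/\eps_{k+\ell}^2\big).$$
The covariance of the Gaussian vector $N$ is bounded by the identity. By the Brascamp-Lieb inequality \cite{BraLie}, its law conditioned on $\mathcal Q$ satisfies the Poincar\'e inequality with constant $1$. Let $\bar\Phi(z)$ be the mean of $\Phi(\cdot,z)$ under this conditioned law. We apply the Poincar\'e inequality for each $z$ and integrate over $|z-z_0|\le C_1\ell$. With \eqref{gradN}, this gives
\begin{equation}\label{fibre}
\|(\Phi-\bar\Phi(z))\1_E\|_2\le\Big(\frac{\sup_Ep}{\inf_Ep}\Big)^{1/2}\|\1_E\nabla_N\Phi\|_2\le e^{C\ell^2/\eps_{k+\ell}^2}\sum_{j=k}^{k+\ell-1}\|G_j\|_2.
\end{equation}

\noindent$\bullet$ {\bf Conclusion.}
Let $Z'$ be the conditional expectation of $Z$ given $(z,\1_E)$. Since $Z$ is centered and $(Z-Z')\1_E$ is orthogonal to the functions of $z$,
\begin{equation}\label{covsplit}
\E[FZ]=\E\big[(\Phi-\E\Phi)(Z\1_{E^c}+Z'\1_E)\big]+\E\big[(\Phi-\bar\Phi(z))(Z-Z')\1_E\big].
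\end{equation}
The last term is controlled by \eqref{fibre} and $\|Z-Z'\|_2\le\|Z\|_4$. Moreover, $\|Z\1_{E^c}\|_2\le Ce^{-\ell/4}\|Z\|_4$.

It remains to estimate $Z'\1_E$. There is a function $h$ with $|h|\le1$ such that $\|Z'\1_E\|_1=\E[Z\1_Eh(z)]$. Set $\bar h=P_{k+1}\cdots P_{k+\ell-1}h$ and $x^*=\Psi_k(S_k,0,0)$. As $\|S_{k+1}-x^*\|_2\le C$, Lemma \ref{lem:mix} gives
$$|\E[Zh(z)]|=\big|\E\big[Z\big(\bar h(S_{k+1})-\bar h(x^*)\big)\big]\big|\le Ce^{-c\ell}\|Z\|_2.$$
Thus $\|Z'\1_E\|_1\le Ce^{-c\ell}\|Z\|_4$. By interpolation,
$$\|Z'\1_E\|_2\le\|Z'\1_E\|_1^{1/3}\|Z\|_4^{2/3}\le Ce^{-c\ell/3}\|Z\|_4.$$
We conclude by the Cauchy-Schwarz inequality in \eqref{covsplit}.
\end{proof}

The proof of Theorem \ref{thm:frozen} now consists in absorbing small covariances, as in the martingale method of Lu and Yau \cite{LuYau} for spin systems.
\begin{proof}[Proof of Theorem \ref{thm:frozen}]
Set $v_k=\|\E_k\Lambda_{k\tau}\|_2$ and $g_k=\|G_k\|_2$. These numbers are finite, and they vanish when $k\tau\ge t_n$.

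\medskip\noindent$\bullet$ {\bf Martingale increments.}
The gradient of $\E_{j+1}F$ with respect to $(\zeta_j,\xi_j)$ is bounded by $C\big(\E_{j+1}G_j+|\E_{j+1}\Lambda_{(j+1)\tau}|\big)$, because the derivatives of $\Psi_j$ are bounded and $\G_{j+1}$-measurable. The Gaussian Poincar\'e inequality yields
\begin{equation}\label{incr}
\|\E_{j+1}F-\E_jF\|_2\le C(g_j+v_{j+1}).
\end{equation}

\noindent$\bullet$ {\bf Integration by parts.}
Let $e$ be a $\G_k$-measurable unit vector such that $e\cdot\E_k\Lambda_{k\tau}=|\E_k\Lambda_{k\tau}|$, and let $\hat e=\partial_x\hat\Psi_k(S_k,\zeta_k)e$. The vector $\hat e$ is bounded and independent of $\xi_k$. By the chain rule,
$$\Big|\Lambda_{k\tau}\cdot e-\nabla_{\xi_k}F\cdot\hat e-\Lambda_{(k+1)\tau}\cdot\big(\partial_x\Psi_ke-\partial_\xi\Psi_k\hat e\big)\Big|\le CG_k.$$
The vector in parentheses is $\G_{k+1}$-measurable and, by \eqref{P2}, has norm at most $1/8$. Gaussian integration by parts gives $\E_k[\nabla_{\xi_k}F\cdot\hat e]=\E_k[FZ]$, where $Z=\hat e\cdot\xi_k/\eps_k^2$ satisfies $\E_kZ=0$ and $\|Z\|_{4,k}\le C/\eps_k$. Therefore
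$$|\E_k\Lambda_{k\tau}|\le C\,\E_kG_k+\tfrac18\E_k\big|\E_{k+1}\Lambda_{(k+1)\tau}\big|+|\E_k[FZ]|.$$
We apply Lemma \ref{lem:cov}, take $L^2$ norms and use \eqref{incr}. There are constants $C_2,c_2$ such that, for all $k\ge0$ and $\ell\ge1$,
\begin{equation}\label{rec}
v_k\le\frac18v_{k+1}+\frac{C_2}{\eps_k}e^{-c_2\ell}\sum_{j=k+1}^{k+\ell}v_j+e^{C_2\ell^2/\eps_{k+\ell}^2}\sum_{j=k}^{k+\ell-1}g_j.
\end{equation}

\noindent$\bullet$ {\bf Conclusion.}
Let $\vartheta=\min(c_2/2,\ln2)$ and $v^\star=\max_ke^{-\vartheta k}v_k$. We choose $\ell=\ell_k:=\lceil C_3\ln(k+2)\rceil$, with $C_3$ so large that $C_2\eps_k^{-1}\ell_ke^{-c_2\ell_k/2}\le1/4$ for all $k$. Multiplying \eqref{rec} by $e^{-\vartheta k}$, we obtain
$$e^{-\vartheta k}v_k\le\frac{v^\star}2+\exp\Big(\frac{C_2\ell_k^2}{\eps_{k+\ell_k}^2}+\frac{\vartheta\ell_k}2-\frac{\vartheta k}2\Big)\sum_{j\ge0}e^{-\vartheta j/2}g_j.$$
We have $\ell_k^2/\eps_{k+\ell_k}^2=\mathcal O(k^\gamma\ln^2k)$ with $\gamma<1$, so the exponential factor is bounded in $k$. Hence $|\E\Lambda_0|=v_0\le v^\star\le C\sum_je^{-\vartheta j/2}g_j$. Finally, $g_j$ is at most the sum of the $\|\nabla_if\|_2$ over $j\tau<t_i\le(j+1)\tau$.
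\end{proof}

\section{Conditional expectation of the Malliavin derivative}\label{sec:mall}
\subsection{Malliavin calculus}
We return to the solution $X$ of \eqref{sde}. Let $\D$ denote the Malliavin derivative with respect to $W$, and $\mathbb D^{1,2}$ its domain in $L^2$; see \cite{Nua}. For $G\in\mathbb D^{1,2}$ and $v\in\R$, the Clark-Ocone formula reads
\begin{equation}\label{CO}
\E[G|\F_v]=\E G+\int_{-\infty}^v\E[\D_rG|\F_r]\cdot dW_r.
\end{equation}
Since the noise is additive, $X_t$ is a Lipschitz and $\mathscr C^1$ function of $(B_s)_{s\le t}$ for the supremum norm. It belongs to $\mathbb D^{1,2}$ and, with $k_r(t)=K(t-r)-K(-r)$,
\begin{equation}\label{DX}
\D_rX_t=k_r(t)\sigma+\int_0^tJ_{u,t}\nabla b(u,X_u)k_r(u)\sigma\,du.
\end{equation}
We write $K=K_0+K_1$, where $K_1(s)=s_+K(1)$ for $s\le1$ and $K_1(s)=K(s)$ for $s\ge1$. The function $K_0$ is square integrable and supported in $[0,1]$, and $K_1$ is Lipschitz continuous. In \eqref{DX}, we integrate by parts the contribution of $K_1(u-r)-K(-r)$, using $\partial_uJ_{u,t}=-J_{u,t}\nabla b(u,X_u)$. For $F$ as in \eqref{defF}, this gives
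\begin{align}
\D_rF=\sigma^\top\bigg(&\sum_{i=1}^nK_0(t_i-r)\nabla_if-K_0(-r)\Lambda_0\notag\\
&+\int_0^\infty\big(K_0(u-r)\nabla b(u,X_u)^\top+K_1'(u-r)I_d\big)\Lambda_u\,du\bigg).\label{DF}
\end{align}

\subsection{Estimation of $\E[\D_rF|\F_r]$}
For suitable constants $C$ and $c$, we set
$$m(s)=|K_0(s)|+\big(e^{-cs}+|H-\tfrac12|(1+s)^{H-3/2}\big)\1_{\{s>0\}},\qquad\kappa(t,r)=C\big(m(t-r)+e^{-ct}|K_0(-r)|\big).$$
\begin{theorem}\label{thm:mall}
For $F$ as in \eqref{defF} and $r\in\R$,
$$\big|\E[\D_rF|\F_r]\big|\le\sum_{i=1}^n\kappa(t_i,r)\,\E^{1/2}\big[|\nabla_if|^2\,\big|\,\F_r\big].$$
\end{theorem}
\begin{proof}
For $u\ge0$, we have
\begin{equation}\label{past}
B_{u+t}-B_u=\bar B^u_t+\int_u^{u+t}K(u+t-r)dW_r,\qquad t\ge0.
\end{equation}
The process $\bar B^u$ is continuous and $\F_u$-measurable. The last term is a copy of $\tilde B$ independent of $\F_u$. To compute conditional expectations given $\F_u$, we may thus replace $\sigma$ times this term by $Y+\beta$, according to Lemma \ref{lem:split}.

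Given $\F_u$ and $Y$, the process $X_{u+\cdot}$ then solves an equation of the form \eqref{frozen}, with drift $b(u+\cdot,\cdot)$ and $w=\sigma\bar B^u+Y$. The arguments $X_{t_i}$ of $f$ with $t_i\le u$ are frozen. We apply Theorem \ref{thm:frozen} and integrate with respect to $Y$. By Jensen's inequality,
\begin{equation}\label{condLambda}
\big|\E[\Lambda_u|\F_u]\big|\le C\sum_{i:t_i>u}e^{-c(t_i-u)}\,\E^{1/2}\big[|\nabla_if|^2\,\big|\,\F_u\big].
\end{equation}
In \eqref{DF}, $\Lambda_u$ only appears for $u\ge r$, and its coefficient is $\F_u$-measurable. We condition on $\F_u$, use \eqref{condLambda}, and then condition on $\F_r$ with Jensen's inequality. It remains to notice that, for $s>0$,
$$\int_0^s\big(|K_0(u)|+|K_1'(u)|\big)e^{-c(s-u)}du\le C\big(e^{-cs/2}+|H-\tfrac12|(1+s)^{H-3/2}\big).\qedhere$$
\end{proof}
The following elementary estimate is checked in the appendix.
\begin{lemma}\label{lem:kernel}
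For $t,t'\ge0$, one has $\int_\R\kappa(t,r)\kappa(t',r)dr\le C\rho_H(t'-t)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:T2}}\label{sec:T2}
We prove \eqref{dual}. Let $f$ be bounded and Lipschitz on $(\R^d)^n$, and let $\mathbf X=(X_{t_1},\dots,X_{t_n})$.

\medskip\noindent$\bullet$ {\bf A smooth subsolution.}
For $a\in(0,\infty)^n$, define
$$q(a,x)=\inf_y\bigg\{f(y)+\sum_{i=1}^n\frac{|x_i-y_i|^2}{2a_i}\bigg\}.$$
This function is bounded and locally Lipschitz. At a point where it is differentiable, let $y$ be a minimizer. The expression in braces, with this $y$, touches $q$ from above. Hence $\nabla_iq=(x_i-y_i)/a_i$ and $\partial_{a_i}q=-\frac12|\nabla_iq|^2$. In particular, $q$ is globally Lipschitz, and $q(a,\cdot)\to f$ uniformly as $a\to0$.

Let $q^\epsilon$ be the convolution of $q$ in $(a,x)$ with a smooth probability density supported in the ball of radius $\epsilon$. On $\{\min_ia_i\ge2\epsilon\}$, the function $q^\epsilon$ is smooth with bounded derivatives and, by Jensen's inequality,
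\begin{equation}\label{HJ}
\partial_{a_i}q^\epsilon+\tfrac12|\nabla_iq^\epsilon|^2\le0,\qquad1\le i\le n.
\end{equation}

\noindent$\bullet$ {\bf Clark-Ocone representation.}
For $-\infty\le r\le t_n$, we set
$$a_i(r)=2\epsilon+\int_{-\infty}^r\kappa(t_i,u)\sum_{j=1}^n\kappa(t_j,u)\,du,\qquad F_r=q^\epsilon(a(r),\mathbf X),\qquad\eta_r=\E[\D_rF_r|\F_r].$$
By Lemma \ref{lem:kernel}, $a_i(t_n)\le2\epsilon+A$, where $A$ is as in the theorem. We have $F_{t_n}=F_r+\int_r^{t_n}\dot F_vdv$, with $\dot F_v=\sum_ia_i'(v)\partial_{a_i}q^\epsilon(a(v),\mathbf X)$. Since each $a_i'$ is integrable, $v\mapsto\dot F_v$ is integrable with values in $\mathbb D^{1,2}$. We may thus apply \eqref{CO} to $F_{t_n}$, then the stochastic Fubini theorem, and then \eqref{CO} to $\dot F_v$:
\begin{align}
F_{t_n}&=\E F_{t_n}+\int_{-\infty}^{t_n}\eta_r\cdot dW_r+\int_{-\infty}^{t_n}\bigg(\int_{-\infty}^v\E[\D_r\dot F_v|\F_r]\cdot dW_r\bigg)dv\notag\\
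&=\E F_{-\infty}+\int_{-\infty}^{t_n}\eta_r\cdot dW_r+\int_{-\infty}^{t_n}\E[\dot F_r|\F_r]dr.\label{rep}
\end{align}

\noindent$\bullet$ {\bf Conclusion.}
By Theorem \ref{thm:mall}, the Cauchy-Schwarz inequality and \eqref{HJ},
$$\frac12|\eta_r|^2\le\frac12\sum_{i=1}^na_i'(r)\,\E\big[|\nabla_iq^\epsilon(a(r),\mathbf X)|^2\,\big|\,\F_r\big]\le-\E[\dot F_r|\F_r].$$
With \eqref{rep}, we deduce that
$$\E\big[e^{F_{t_n}-\E F_{-\infty}}\big]\le\E\bigg[\exp\bigg(\int_{-\infty}^{t_n}\eta_r\cdot dW_r-\frac12\int_{-\infty}^{t_n}|\eta_r|^2dr\bigg)\bigg]\le1.$$
As $\epsilon\to0$, $F_{-\infty}\to f(\mathbf X)$ uniformly. Since $q$ is nonincreasing in each $a_i$, we also have $\liminf_{\epsilon\to0}F_{t_n}\ge Q_Af(\mathbf X)$. Fatou's lemma gives $\E[e^{Q_Af(\mathbf X)}]\le e^{\E f(\mathbf X)}$, which is \eqref{dual}.\qed

\section{Proof of Theorem \ref{thm:LSI}}\label{sec:LSI}
We first establish a defective inequality through a Harnack-type estimate, following an idea of Wang \cite{Wan}, and then tighten it. Let $M$ be a large multiple of $\tau$, to be chosen below. Recall Gross' inequality on the Wiener space: $\Ent(G^2)\le2\E\int|\D_rG|^2dr$.

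If $t\le M$, then \eqref{DX} gives $\int_\R\|\D_rX_t\|^2dr\le C_M$, where $C_M$ also depends on $M$, and the result follows. Assume now that $t>M$. Set $u=t-M$, $g=f^2$ and $\Pi g=\E[g(X_t)|\F_u]$. By \eqref{DX}, $\int_u^t\|\D_rX_t\|^2dr\le C_M$. Gross' inequality, applied conditionally on $\F_u$, yields
\begin{equation}\label{entsplit}
\Ent(g(X_t))\le2C_M\E\big[|\nabla f(X_t)|^2\big]+\Ent(\Pi g).
\end{equation}

\noindent$\bullet$ {\bf Comparison of two pasts.}
Let $(X_u',\bar B')$ be an independent copy of the pair $(X_u,\bar B)$, where $\bar B=\bar B^u$ is defined in \eqref{past}. Denote by $\Pi'$ the corresponding conditional expectation. The process $\bar B$ is absolutely continuous, and its derivative at time $s$ is a centered Gaussian vector with $L^2$ norm at most $Cs^{H-1}$.

We drive both solutions on $[u,t]$ with the same copy of $\sigma\tilde B$. By Lemma \ref{lem:split}, we may write this copy as $Y+\varphi(\cdot-M+\tau)\xi_0$. Given the two pasts and $Y$, the terminal values are $\Xi(\xi_0)$ and $\Xi'(\xi_0)$. As in Lemma \ref{lem:block}, each of the maps $\Xi,\Xi'$ is the identity plus a $\frac1{16}$-Lipschitz map. By \eqref{diss},
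$$\sup|\Xi-\Xi'|\le\Delta:=R+e^{-\lambda M}|X_u-X_u'|+\|\sigma\|\int_0^Me^{-\lambda(M-s)}\Big|\frac d{ds}(\bar B_s-\bar B'_s)\Big|ds.$$
Consequently, $\Xi(\xi)=\Xi'(\xi')$ implies $|\xi-\xi'|\le2\Delta$. The densities $p$ and $p'$ of the two terminal values therefore satisfy
$$\int\frac{p^2}{p'}\le C\int\exp\Big(\frac{2\Delta|\xi|+2\Delta^2}{\eps_0^2}\Big)\PP(\xi_0\in d\xi)\le C_4e^{C_4\Delta^2},$$
where $C_4$ does not depend on $M$. We use the Cauchy-Schwarz inequality and integrate with respect to $Y$. For any bounded Borel function $h$, we obtain
\begin{equation}\label{harnack}
|\Pi h|^2\le C_4e^{C_4\Delta^2}\,\Pi'(h^2).
\end{equation}

\noindent$\bullet$ {\bf Contraction of the entropy.}
Consider the Orlicz norm associated with $x\mapsto e^{x^2}-1$. By Theorem \ref{thm:T2}, the norm of $|X_u-X'_u|$ is at most $C$. The norm of $\Delta-R$ is thus at most
$$Ce^{-\lambda M}+C\int_0^Me^{-\lambda(M-s)}s^{H-1}ds,$$
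which tends to $0$ as $M\to\infty$. We fix $M$, independently of $t$, such that $\E[e^{2C_4\Delta^2}]\le C$.

Take the square root of \eqref{harnack} and average over the second past. The Cauchy-Schwarz and Jensen inequalities give $\|\Pi h\|_4\le C_5\|h(X_t)\|_2$. We also have $\|\Pi h\|_1\le\|h(X_t)\|_1$. By the Riesz-Thorin theorem,
$$\|\Pi g\|_{4/(4-3\theta)}\le C_5^\theta\|g(X_t)\|_{2/(2-\theta)},\qquad0\le\theta\le1,$$
with equality at $\theta=0$. Differentiating at this point, we get
$$\tfrac34\Ent(\Pi g)\le\tfrac12\Ent(g(X_t))+\ln(C_5)\E[g(X_t)].$$

\noindent$\bullet$ {\bf Conclusion.}
Together with \eqref{entsplit}, this gives
$$\Ent(f^2(X_t))\le C\,\E\big[|\nabla f(X_t)|^2\big]+C\,\E\big[f^2(X_t)\big].$$
We apply this bound to $f-\E f(X_t)$. Rothaus' inequality $\Ent(G^2)\le\Ent((G-\E G)^2)+2\Var(G)$ (see \cite[Section 5.1]{BakGenLed}) and the Poincar\'e inequality provided by Theorem \ref{thm:T2} complete the proof.\qed

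\appendix
\section{Proofs of the auxiliary results}
\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $\chi(s)=c_Hs^{1/2-H}\1_{\{s>0\}}$, where $c_H$ is such that $(K*\chi)(t)=t_+$. Then $\varphi=K*p$ and $\psi=K*q$, with
$$p(s)=\frac{\chi(s-\tau_0)-\chi(s-\tau)}\delta,\qquad q(s)=p(s)-\frac{\chi(s)-\chi(s-\tau_0)}{\tau_0}.$$
These functions vanish on $\R_-$ and are locally square integrable. For $s\ge2\tau$, both difference quotients are averages of $\chi'$ over parts of $[s-\tau,s]$. Hence $|p(s)|\le Cs^{-H-1/2}$ and $|q(s)|\le Cs^{-H-3/2}$. Set $p_k=p(\cdot-k\tau)$ and $q_k=q(\cdot-k\tau)$. The Cauchy-Schwarz inequality in $L^2(\R_+)$ gives
$$|\langle p_i,p_j\rangle|\le C(1+|i-j|)^{-H},\qquad|\langle q_i,q_j\rangle|\le C(1+|i-j|)^{-H-1}.$$
The Gram matrix of $(q_k)$ has bounded absolute row sums, so it defines a bounded operator on $\ell^2$. The Gram matrix of $((k+1)^{-\gamma/2}p_k)$ is Hilbert-Schmidt, because $\gamma+H/2>1$ and
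$$\sum_{i,l\ge0}(1+i)^{-\gamma}(1+i+l)^{-\gamma}(1+l)^{-2H}\le\sum_{i,l\ge0}(1+i)^{-\gamma-H/2}(1+l)^{-\gamma-3H/2}<\infty.$$
Let $\underline\sigma>0$ be the least singular value of $\sigma$. For $\eps_0$ small enough, the family $(e_i)$ formed by the $\eps_0q_k$ and the $\eps_kp_k$ thus satisfies
\begin{equation}\label{bessel}
\forall h\in L^2(\R_+),\qquad\sum_i\langle e_i,h\rangle^2\le\underline\sigma^2\|h\|^2_{L^2(\R_+)}.
\end{equation}
Given finitely many times $s_l$ and vectors $y_l$, set $h(r)=\sum_lK(s_l-r)y_l$. Applying \eqref{bessel} to each coordinate, we get
$$\Var\Big(\sum_ly_l\cdot\beta_{s_l}\Big)=\sum_i|\langle e_i,h\rangle|^2\le\|\sigma^\top h\|^2_{L^2(\R_+)}=\Var\Big(\sum_ly_l\cdot\sigma\tilde B_{s_l}\Big).$$
The difference between the covariances of $\sigma\tilde B$ and $\beta$ is therefore the covariance of a centered Gaussian process $Y$, which we take independent of $(\zeta_k,\xi_k)_{k\ge0}$. Since $\E|Y_t-Y_s|^2\le C|t-s|^{2H}$, this process has a continuous version.

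For the last assertion, note that $\|\eps_0p_k\|_{L^2}=\|\eps_0p_0\|_{L^2}\le\underline\sigma$. Hence \eqref{bessel} holds for the family reduced to $\eps_0p_k$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Fix $k$ and $\xi$. Write $\Psi(x,\zeta)=\Psi_k(x,\zeta,\xi)$ and let $\mu_x$ be the law of $\Psi(x,\zeta_k)$. By \eqref{P1} and the triangle inequality, every coupling $(U,U')$ of $\mu_x$ and $\mu_{x'}$ satisfies
\begin{equation}\label{lyap}
\E|U-U'|\le\tfrac14|x-x'|+D,\qquad D:=6R+\tfrac52\E|\zeta_0|.
\end{equation}

Assume that $|x-x'|\le4D$. Let $\mathcal U$ be the unit ball centered at $\Psi(x,0)$, and $\mathcal V$ the closed ball of radius $\frac43(1+2R+D)$ centered at $0$. For $z\in\mathcal U$, the map $\zeta\mapsto\zeta+z-\Psi(x',\zeta)$ sends $\mathcal V$ into itself by \eqref{P1}. By Brouwer's theorem, $\mathcal U\subset\Psi(x',\mathcal V)$. As $\Psi(x',\cdot)$ is $C$-Lipschitz, each Borel set $\mathcal U_0\subset\mathcal U$ satisfies
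$${\rm Leb}(\mathcal U_0)\le C^d\,{\rm Leb}\{\zeta\in\mathcal V:\Psi(x',\zeta)\in\mathcal U_0\}\le C'\mu_{x'}(\mathcal U_0).$$
The same holds with $x$ in place of $x'$. There is thus a constant $p_*\in(0,1)$ such that $\mu_x$ and $\mu_{x'}$ admit a coupling with $\PP(U=U')\ge p_*$.

Let $\theta=p_*/(2D)$ and $\varrho(x,x')=(1+\theta|x-x'|)\1_{\{x\ne x'\}}$. If $0<|x-x'|\le4D$, this coupling and \eqref{lyap} give
$$\E\varrho(U,U')\le1-\tfrac{p_*}2+\tfrac\theta4|x-x'|\le\big(1-\tfrac{p_*}2\big)\varrho(x,x').$$
If $|x-x'|>4D$, any coupling gives
$$\E\varrho(U,U')\le1+\tfrac\theta2|x-x'|\le\tfrac{1+p_*}{1+2p_*}\varrho(x,x').$$
These bounds are uniform in $k$ and $\xi$. After integration in $\xi$, we see that each $P_k$ multiplies the Lipschitz constant for $\varrho$ by at most a fixed factor smaller than $1$. A function bounded by $1$ is $2$-Lipschitz for $\varrho$, and the lemma follows by iteration.
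\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
We may assume that $v=t'-t\ge0$. Since $m\in L^2(\R)$, the functions $\kappa(t,\cdot)$ are bounded in $L^2(\R)$, which settles the case $v\le1$.

Let $v>1$. The term $e^{-ct'}|K_0(-r)|$ of $\kappa(t',r)$ contributes at most $Ce^{-cv}$. As $m$ is nonincreasing on $(1,\infty)$, the other term contributes at most
$$Cm(v)+C\int_0^\infty m(s)m(s+v)ds.$$
We have $m(v)\le C\rho_H(v)$. If $H\le1/2$, then $m$ is integrable and the integral is at most $Cm(v)$. If $H>1/2$, then $m(s)\le Cs^{H-3/2}$, and the integral is at most $Cv^{2H-2}\int_0^\infty(s+s^2)^{H-3/2}ds\le C\rho_H(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noLSI}]
Let $a>0$ and $x^*\in\pi/3+2\pi\mathbb N$, so that $b'(x^*)=0$. Set
$$U(x)=-\frac{x^2}2-2\cos x,\qquad V(x)=\frac{b^2(x)+b'(x)}2-\frac{a^2}2(x-x^*)^2,\qquad F(x)=\int_0^TV(x_t)dt.$$
Let $\mu$ be the law of $X$. As $U'=b$ and $U\le2$, Girsanov's theorem and It\^o's formula give $\int e^Fd\mu\le e^{2-U(x_0)}$. Let $\nu$ be the probability measure proportional to $e^F\mu$. The function $F$ is $\mathscr C^1$ on $L^2([0,T])$, with gradient $(V'(x_t))_{t\le T}$. Applying the logarithmic Sobolev inequality to truncations of $e^{F/2}$, we obtain
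\begin{equation}\label{test}
\int Fd\nu-2+U(x_0)\le\Ent(\nu|\mu)\le\frac{A'_T}2\int\!\!\int_0^TV'(x_t)^2dt\,d\nu.
\end{equation}

Consider the law of the Ornstein-Uhlenbeck process with drift $-a(x-x^*)$ started from $x_0$. By Girsanov's theorem again, the density of $\nu$ with respect to this law is proportional to $\exp(U(x_T)+\frac a2(x_T-x^*)^2)$. Under this law, the variance of $x_T$ is at most $1/(2a)$, so the normalized density is bounded in $L^{3/2}$ as $T\to\infty$. The time averages of $V$ and $V'^2$ along the Ornstein-Uhlenbeck process converge in $L^3$ to their stationary means. By H\"older's inequality and \eqref{test},
$$\liminf_{T\to\infty}A'_T\ge\frac{2\,\E[V(x^*+N)]}{\E[V'(x^*+N)^2]},\qquad N\sim\mathcal N\Big(0,\frac1{2a}\Big).$$
Let $x^*\to\infty$. The numerator is equivalent to $(x^*)^2$. The denominator is equivalent to $(x^*)^2\E[b'(\pi/3+N)^2]$, which is at most $2(x^*)^2/a$ because $|b''|\le2$. Hence $\liminf_TA'_T\ge a/2$, and $a$ is arbitrary.
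\end{proof}

\end{document}
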